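\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}_{\geqslant0}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rate}{rate}

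\begin{document}
\allowdisplaybreaks
\title[Exponential ergodicity of affine processes]{Exponential ergodicity of affine processes: necessary and sufficient conditions and the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize, in terms of their parameters, the conservative affine processes on $\Rp^m\times\R^n$ that are exponentially ergodic in total variation. No regularity of the jump measures and no boundary non-attainment is assumed. We also give a formula for the optimal exponent. For the two-factor model based on the $\alpha$-root process, with mean-reversion speeds $b$ and $\theta$, the distance to equilibrium is of exact order $e^{-\min(b,\theta)t}$.
\end{abstract}

\maketitle

\section{Introduction}

Our starting point is the two-factor model of Barczy \textit{et al.} \cite{BDLP},
\begin{equation}\label{eq:SDE}
\begin{cases}
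\dd Y_t=(a-bY_t)\,\dd t+\sqrt[\alpha]{Y_{t-}}\,\dd L_t, & Y_0\ge0,\\
\dd X_t=(\kappa-\theta X_t)\,\dd t+\sqrt{Y_t}\,\dd B_t.
\end{cases}
\end{equation}
Here $\alpha\in(1,2)$, $L$ is a spectrally positive $\alpha$-stable process with $\E[e^{-\lambda L_1}]=e^{\lambda^\alpha/\alpha}$, and $B$ is an independent Brownian motion. Jin, Kremer and R\"udiger \cite{JKR} proved that for $a,b,\theta>0$ this process is exponentially ergodic in total variation, with an unspecified exponent. The model belongs to the class of affine processes on $\Rp^m\times\R^n$ \cite{DFS}, which also contains the L\'evy-driven Ornstein--Uhlenbeck (OU) processes and the multi-type continuous-state branching processes with immigration (CBI). We ask which members of this class are exponentially ergodic, and at what rate.

For weak convergence there are general results. Subcriticality, first moments of the state-dependent jumps and a logarithmic moment of the state-independent jumps give a limit law \cite{JKR2}; see \cite{FJR,BW} for Wasserstein distances. The results in total variation have needed further assumptions. For CBI processes these include Grey's condition \cite{LM} or regularity of the jump measure \cite{CM}; see also \cite{LLWZ,Li}. OU processes are treated in \cite{Wang} under smoothness conditions on the L\'evy measure, and in dimension one in \cite{Kevei}. Chen and Li \cite{CL} consider $m=n=1$ under Grey's condition and smoothness of the state-independent jumps. In higher dimensions, the work of Zhang and Glynn \cite{ZG} and of Friesen \textit{et al.} \cite{FJKR} rests on a non-degenerate diffusion part and a Feller boundary condition. Mayerhofer \textit{et al.} \cite{MSV} assume irreducibility and aperiodicity, and Friesen and Jin \cite{FJ} treat stable branching with an unattainable boundary.

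Our main result (Theorem \ref{thm:main}) covers every conservative affine process on $\Rp^m\times\R^n$. Such a process is exponentially ergodic \emph{if and only if} it is subcritical, its large jumps have a moment of some positive order, a Kalman-type rank condition holds, and the types that immigration never reaches satisfy Grey's condition. We also show that weak convergence to a law not carried by a hyperplane always improves to convergence in total variation, even in critical cases (Theorem \ref{thm:erg}). Theorem \ref{thm:rate} gives a formula for the optimal exponent. When the large jumps have first moments and transition densities exist, it is the spectral gap of the mean drift. For \eqref{eq:SDE} the exponent is $\min(b,\theta)$, and it is attained (Theorem \ref{thm:two}).

In this generality the transition probabilities need not have densities, so we look only for a smooth component. The L\'evy measure of the limit law satisfies a linear equation whose symbol is linear in the space variable. Hence, for each large frequency, the symbol is large at one of finitely many fixed points. This gives Fourier decay for a convolution of pieces of the L\'evy measure. The smooth component is then exploited through a one-step recursion, and no Lyapunov function is needed. The idea of convolving pieces of a L\'evy measure lying in independent directions goes back to Sato \cite{Sato82} and Yamazato \cite{Yam}. For the Kalman condition in the OU case see Simon \cite{Simon}.

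We point out that the arXiv versions of \cite{FJ,FJKR} state exponential ergodicity in total variation with only a logarithmic moment of the state-independent jumps. By Theorem \ref{thm:main}, a moment of positive order must be added to their hypotheses.

Section 2 fixes the notation and states our conditions. Section 3 studies the Fourier--Laplace transform for large times. Section 4 constructs the smooth component. Section 5 contains the characterization of exponential ergodicity, and Section 6 the optimal rate. Two analytic proofs are given in the appendix.

\section{Preliminaries}

Let $D=\Rp^m\times\R^n$, $d=m+n\ge1$, $I=\{1,\dots,m\}$, $J=\{m+1,\dots,d\}$ and $\bar I=I\cup\{0\}$. For $x\in\mathbb C^d$ and an index set $K$, the vector $x_K$ is obtained by setting the coordinates outside $K$ to zero. We write $\R^K=\{x\in\R^d:x=x_K\}$ and $\one_K=\sum_{k\in K}e_k$. The bracket $\ip{u}{x}=\sum_k u_kx_k$ is bilinear, and
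\[
\cU:=\{u\in\mathbb C^d:\ \Re u_I\le0,\ \Re u_J=0\}.
\]
For a finite signed measure $\rho$ we put $\widehat\rho(u)=\int e^{\ip{u}{x}}\rho(\dd x)$ and $\|\rho\|=|\rho|(\R^d)$. The orthogonal projection onto an affine subspace $\cV$ is $\Pi_\cV$. A matrix is \emph{stable} if all its eigenvalues have negative real parts. Positive constants $c,C$ may change from line to line. We will often use
\begin{equation}\label{eq:cos}
\int_{\{u\in\R^d:\,|u|\le1\}}(1-\cos\ip{u}{z})\,\dd u\ge c\,(1\wedge|z|^2),\qquad z\in\R^d.
\end{equation}

\subsection{Affine processes}
Admissible parameters consist of vectors $\beta_0,\dots,\beta_d\in\R^d$ and, for $i\in\bar I$, positive semidefinite $d\times d$ matrices $S_i$ and measures $\mu_i$ on $D\setminus\{0\}$ with $\int(1\wedge|\xi|^2)\mu_i(\dd\xi)<\infty$. They satisfy $(\beta_j)_I=0$ for $j\in J$, and
\[
(S_i)_{kk}=0,\qquad \tilde\beta_{ik}:=\beta_{ik}-\int_{|\xi|\le1}\xi_k\,\mu_i(\dd\xi)\ge0\qquad(i\in\bar I,\ k\in I\setminus\{i\}).
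\]
Let $\beta$ be the matrix with rows $\beta_1,\dots,\beta_d$. Put $R_j(u)=\ip{\beta_j}{u}$ for $j\in J$,
\[
R_i(u)=\ip{u}{S_iu}+\ip{\beta_i}{u}+\int\big(e^{\ip{u}{\xi}}-1-\ip{u}{\xi}\one_{\{|\xi|\le1\}}\big)\mu_i(\dd\xi),\qquad i\in\bar I,
\]
and $R=(R_1,\dots,R_d)$. Let $\cA_k$ be the L\'evy generator with symbol $R_k$, and $\cA f(x):=\sum_{k=1}^dx_k\cA_kf(x)$.

We use the following facts from \cite[Theorem 2.7 and Section 6]{DFS}. There is a Feller semigroup $(P_t)$ on $D$ whose generator equals $\cA_0+\cA$ on $C_c^2(D)$, and
\[
\int e^{\ip{u}{z}}P_t(x,\dd z)=e^{\phi(t,u)+\ip{x}{\psi(t,u)}},\qquad u\in\cU.
\]
The functions $\phi$ and $\psi$ are continuous on $\Rp\times\cU$, the map $\psi$ is a semiflow on $\cU$, and
\begin{equation}\label{eq:ric}
\partial_t\phi=R_0(\psi),\quad \phi(0,u)=0,\qquad\partial_t\psi=R(\psi),\quad\psi(0,u)=u.
\end{equation}
The solution of \eqref{eq:ric} is unique if $\Re u_i<0$ for all $i\in I$. Note that $\psi_J(t,u)=e^{t\beta_{JJ}}u_J$.

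Throughout, $Z$ is such a process and is conservative, that is, $\psi(t,0)=0$. Every conservative, stochastically continuous affine process on $D$ is of this form \cite{DFS,KST}.

For $\varepsilon\ge0$, replacing $R_0$ by $\varepsilon R_0$ gives another conservative affine process, with $\varepsilon\phi$ in place of $\phi$. In particular $P_t(0,\cdot)$ is infinitely divisible. Let $(Q_t)$ be the semigroup for $\varepsilon=0$. Comparing transforms, we get the skew convolution structure of \cite{DL}: for finite signed measures $\rho,\rho'$ on $D$,
\begin{equation}\label{eq:conv}
\rho P_t=P_t(0,\cdot)*\rho Q_t,\qquad(\rho*\rho')Q_t=\rho Q_t*\rho'Q_t.
\end{equation}

For $v\in\Rp^I$ and $i\in I$ put $\Psi_i(v):=R_i(-v)$. This function is continuous and convex, vanishes at $0$, and is non-increasing in $v_k$ for $k\ne i$. Hence
\begin{equation}\label{eq:mono}
\Psi_i(v)\le\Psi_i(v_ie_i),\qquad\text{and}\qquad\Psi_i(v)\le0\ \text{ if }v_i=0.
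\end{equation}
The curve $v(t)=-\psi(t,-v)$ stays in $\Rp^I$ and solves $v'=-\Psi(v)$.

\subsection{The conditions}
For $i\in\bar I$ and $k\in I$ let
\[
M_{ik}:=\beta_{ik}+\int_{|\xi|>1}\xi_k\,\mu_i(\dd\xi)\in(-\infty,\infty].
\]
For $k\neq i$ draw an arrow $i\to k$ if $M_{ik}>0$, or equivalently if $R_i(-e_k)\ne0$. The strongly connected components of $I$ are called \emph{classes}. Let $I_1$ be the set of $k\in I$ that can be reached from $0$, and put
\[
I_0:=I\setminus I_1,\qquad\cE:=\{x\in\R^d:x_{I_0}=0\}.
\]
For $i\notin I_0$ the function $R_i$ does not depend on $u_{I_0}$. By uniqueness and continuity, neither do $\phi$ and $\psi_{I_1\cup J}$. So $D\cap\cE$ is invariant under $P_t$ and $Q_t$, and the restriction of $Z$ to it is an affine process for which $I_0$ is empty.

Let $\cL\subset\cE$ be the smallest $\beta^\top$-invariant subspace that contains the range of $S_i$ and the support of $\mu_i$ for every $i\in I_1\cup\{0\}$. Our conditions are as follows.

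\begin{enumerate}
\item[(C1)] $\beta_{JJ}$ is stable, and for every class $K$ the matrix $M_{KK}$ is finite and stable.
\item[(C2)] For some $p>0$ we have $\int_{|\xi|>1}|\xi|^p\mu_i(\dd\xi)<\infty$ for all $i\in\bar I$.
\item[(C3)] $\cL=\cE$.
\item[(C4)] For every $i\in I_0$, $\Psi_i(\lambda e_i)>0$ for large $\lambda$ and $\int^\infty\dd\lambda/\Psi_i(\lambda e_i)<\infty$.
\end{enumerate}
Condition (C4) is Grey's condition \cite{Grey}. It is void if all types can be reached from $0$. Under (C1), we write $-\gamma<0$ for the largest real part of an eigenvalue of $\beta_{JJ}$ or of one of the $M_{KK}$, and we call $\gamma$ the \emph{spectral gap} of the mean drift.

We call $Z$ \emph{weakly ergodic} if there is a probability measure $\pi$ such that $P_t(x,\cdot)\to\pi$ weakly for every $x\in D$. It is \emph{ergodic} if $\|P_t(x,\cdot)-\pi\|\to0$ for every $x$, and \emph{exponentially ergodic} if this convergence is exponentially fast for every $x$.

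\section{The Fourier--Laplace transform for large times}

Suppose that $Z$ is weakly ergodic. Then $\pi$ is invariant, by the Feller property, and infinitely divisible. Let $\Sigma$ be its Gaussian covariance and $\Lambda$ its L\'evy measure. Since $\pi$ is carried by $D$, so are $\Lambda$ and the convolution powers $\pi^{*\varepsilon}$, and the range $\cW$ of $\Sigma$ lies in $\R^J$. Moreover $\widehat\pi=e^\Phi$ on $\cU$, where $\Phi$ is continuous and is given by the L\'evy--Khintchine formula. Invariance means that
\begin{equation}\label{eq:inv}
\Phi(u)=\phi(t,u)+\Phi(\psi(t,u)),\qquad u\in\cU.
\end{equation}
Weak convergence implies locally uniform convergence of the transforms on $\cU$. Comparing the starting points $0$ and $e_k$, we get $e^{\psi_k(t,\cdot)}\to1$ locally uniformly. As $\cU$ is convex and $\psi(t,0)=0$, it follows that $\psi(t,\cdot)\to0$ locally uniformly. Therefore
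\[
\omega(t):=\sup_{u\in\cU,\,|u|\le1}\big(|\psi(t,u)|+|\Phi(\psi(t,u))|\big)\longrightarrow0\qquad(t\to\infty).
\]

\begin{prop}\label{prop:omega}
Conditions {\rm(C1)} and {\rm(C2)} hold if and only if $Z$ is weakly ergodic and $\omega(t)=O(e^{-\delta t})$ for some $\delta>0$. Any such $\delta$ satisfies $\delta\le\gamma$. If {\rm(C1)} holds and {\rm(C2)} holds with $p=1$, then every $\delta<\gamma$ is possible.
\end{prop}

\begin{proof} See the appendix. \end{proof}

\begin{lem}\label{lem:growth}
Let $Z$ be weakly ergodic. Then $\Psi_i(\lambda e_i)>0$ for all $i\in I$ and $\lambda>0$, and
\begin{equation}\label{eq:growth}
|u|\le C\Big(1+|\Im R(\ii u)|^2+\sum_{i\in I}(S_i)_{ii}\ip{u}{S_iu}\Big),\qquad u\in\R^d.
\end{equation}
\end{lem}

\begin{proof} See the appendix. \end{proof}

The next lemma explains the role of $\cL$.

\begin{lem}\label{lem:hull}
Let $Z$ be weakly ergodic. The affine hull $\cH$ of $\supp\pi$ is a translate of $\cL$ contained in $\cE$. For $x\in D\cap\cE$, the measure $Q_t(x,\cdot)$ is carried by $e^{t\beta^\top}x+\cL$, and $P_t(x,\cH)=0$ if $x\notin\cH$.
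\end{lem}

\begin{proof}
Since $\pi(\cE)=1$, we may restrict to $D\cap\cE$ and assume $I_0=\emptyset$.

\emph{Step 1.} The space $\cL^\perp$ is $\beta$-invariant. For $w\in\cL^\perp$ we have
\begin{equation}\label{eq:shift}
R(u+\ii w)=R(u)+\ii\beta w,\qquad R_0(u+\ii w)=R_0(u)+\ii\ip{\beta_0}{w}.
\end{equation}
By uniqueness and continuity, $\psi(t,u+\ii w)=\psi(t,u)+\ii e^{t\beta}w$ on $\cU$. Thus
\begin{equation}\label{eq:det}
\psi(t,\ii w)=\ii e^{t\beta}w,\qquad\Re\phi(t,\ii w)=0,\qquad\Re\Phi(\ii w)=0\qquad(w\in\cL^\perp).
\end{equation}
So $Q_t(x,\cdot)$, $P_t(x,\cdot)$ and $\pi$ are carried by $e^{t\beta^\top}x+\cL$, $h_t+e^{t\beta^\top}x+\cL$ and $h+\cL$, respectively, for some vectors $h_t,h$. The map $x\mapsto h_t+e^{t\beta^\top}x$ is a bijection of $\R^d/\cL$, and it fixes $h+\cL$ because $\pi$ is invariant. Hence $P_t(x,h+\cL)=0$ for $x\notin h+\cL$. It remains to show that $\cH$ is all of $h+\cL$.

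\emph{Step 2.} We show that $K:=\{k\in I:\pi(x_k>0)=0\}$ is empty. Let $k\in K$ and take $u=-e_k$ in \eqref{eq:inv}. The left side vanishes and both terms on the right are non-positive. So $\phi(t,-e_k)=0$, and $\psi_i(t,-e_k)=0$ for $i\in I\setminus K$. Differentiation gives $R_i(-e_k)=0$ for all $i\in\bar I\setminus K$. Thus no arrow enters $K$ from outside, and $K=\emptyset$.

\emph{Step 3.} Let $\cN$ be the space of $w\in\R^d$ for which $\ip{w}{\cdot}$ is $\pi$-a.s.\ constant. It is the connected component of $0$ in the closed group $\{w\in\R^d:|\widehat\pi(\ii w)|=1\}$. Let $w\in\cN$. By \eqref{eq:inv}, $\Re\phi(t,\ii w)=0$ and $|\widehat\pi(\psi(t,\ii w))|=1$. By Step 2, $\Re\psi(t,\ii w)=0$, and by continuity in $t$ we get $\psi(t,\ii w)\in\ii\cN$. Differentiating at $t=0$ gives
\[
\Re R_i(\ii w)=0\quad(i\in\bar I),\qquad R(\ii w)\in\ii\cN.
\]
The first identity holds for all multiples of $w$, so $S_iw=0$ and $\ip{w}{\xi}=0$ for $\mu_i$-a.e.\ $\xi$. The second then says that $\beta w\in\cN$. By the definition of $\cL$ we conclude that $\cL\subset\cN^\perp$, as required.
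\end{proof}

The last lemma is a version of the extinction criterion of Grey \cite{Grey} and of Chaumont and Marolleau \cite{ChM}.

\begin{lem}\label{lem:ext}
Let $Z$ be weakly ergodic. If {\rm(C4)} holds, there is $t_0$ such that
\[
Q_t(x,D\setminus\cE)\le|x|\,\omega(t-t_0),\qquad x\in D,\ t\ge t_0.
\]
Conversely, if $Q_t(x,\cE)\to1$ for every $x\in D$, then {\rm(C4)} holds.
\end{lem}

\begin{proof}
We may assume $I_0\ne\emptyset$. Suppose (C4). Let $v(t)=-\psi(t,-\lambda\one_{I_0})\in\R^{I_0}$, $y=\max_iv_i$ and $G(r)=\min_{i\in I_0}\Psi_i(re_i)$. We have $\int^\infty\dd r/G(r)<\infty$, and $G(r)/r\to\infty$ by convexity of each $\Psi_i$. Admissibility gives $\Psi_i(v)\ge\Psi_i(v_ie_i)-C(1+|v|)$. So for a large $y_0$ we have $y'\le-G(y)/2$ a.e.\ on $\{y\ge y_0\}$, and $\int_{y_0}^\infty2\,\dd r/G(r)<1$. Hence $y(1)\le y_0$ for every $\lambda$.

Since $\psi(t,\cdot)\to0$ locally uniformly, there is $t_0$, independent of $\lambda$, with $|v(t_0)|\le1$. Then $|v(t)|\le\omega(t-t_0)$, and
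\[
Q_t(x,D\setminus\cE)=\lim_{\lambda\to\infty}\big(1-e^{-\ip{x}{v(t)}}\big)\le|x|\,\omega(t-t_0).
\]

Conversely, let $i\in I_0$, and choose $t,c>0$ with $Q_t(e_i,\cE)\ge e^{-c}$. For $v(s)=-\psi(s,-\lambda e_i)$ we then have $v_i(t)\le c$, whatever $\lambda$ is. By \eqref{eq:mono}, $v_i'\ge-\Psi_i(v_ie_i)$. With Lemma \ref{lem:growth} this gives $\int_c^\lambda\dd r/\Psi_i(re_i)\le t$ for all $\lambda>c$.
\end{proof}

\section{A smooth component of the transition probabilities}

Let $\cV\subset\R^d$ be a linear subspace. We call a probability measure \emph{smooth along $\cV$} if it equals $\rho*g$, where $\rho$ is a probability measure on $\R^d$ and $g$ is a probability measure on $\cV$ with a $C_c^\infty$ density. For $\cV=\{0\}$ this is no restriction. We show that, under weak ergodicity, some $P_T(0,\cdot)$ has a component that is smooth along $\cL$.

In this section $Z$ is weakly ergodic. The claim concerns only the process on $D\cap\cE$, so we assume $I_0=\emptyset$ and $\cL\ne\{0\}$. By Lemma \ref{lem:hull} and the L\'evy--Khintchine formula,
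\begin{equation}\label{eq:span}
\cL=\cW+\operatorname{span}(\supp\Lambda).
\end{equation}
For $u\in\R^d$ put $q(u):=\Pi_\cL R(\ii u)\in\cL+\ii\cL$, projecting the real and imaginary parts separately. Thus $\ip{x}{R(\ii u)}=\ip{x}{q(u)}$ for $x\in\cL$.

\begin{lem}\label{lem:q}
For $u\in\cL$ we have $|u|\le C(1+|q(u)|^2)$ and $|\Pi_\cW q(u)|\le C|\Pi_\cW u|$.
\end{lem}

\begin{proof}
Let $i\in I$ with $(S_i)_{ii}>0$. The vector $S_ie_i\in\cL$ has a non-zero $i$th coordinate. Since $\cW\subset\R^J$, \eqref{eq:span} gives $z\in\supp\Lambda$ with $z_i>0$, and
\[
z_i\ip{u}{S_iu}\le-\Re\ip{z}{R(\ii u)}\le|z|\,|q(u)|.
\]
By \eqref{eq:det} and $\psi\to0$, the matrix $\beta$ is invertible on $\cL^\perp$. By \eqref{eq:shift} we can therefore choose $w\in\cL^\perp$ with $\Im R(\ii(u+w))=\Im q(u)$. Since $S_iw=0$ and $|u|\le|u+w|$, the first bound follows from \eqref{eq:growth} applied to $u+w$.

Now let $w\in\cW^\perp$. Then $\Re\Phi(\ii\lambda w)=o(\lambda^2)$ as $\lambda\to\infty$. On the other hand, $\pi$ has the Gaussian convolution factor $N(0,\Sigma)$, so \eqref{eq:inv} gives
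\[
\Re\Phi(\ii\lambda w)\le\Re\Phi(\psi(t,\ii\lambda w))\le-\tfrac12\lambda^2\ip{e^{t\beta_{JJ}}w_J}{\Sigma e^{t\beta_{JJ}}w_J}.
\]
Hence $e^{t\beta_{JJ}}w_J\perp\cW$ for all $t$, and so $\beta_{JJ}w_J\perp\cW$. The linear map $u\mapsto\Pi_\cW q(u)=\ii\,\Pi_\cW\beta_{JJ}u_J$ thus vanishes on $\cW^\perp$. This is the second bound.
\end{proof}

The following estimate is the key step.

\begin{lem}\label{lem:fourier}
Let $z\in\supp\Lambda\setminus\{0\}$ and $c_0>0$. There is $\chi\in C_c^\infty(\R^d\setminus\{0\})$ with $0\le\chi\le1$ and $\chi(z)=1$ such that
\[
|\widehat{\chi\Lambda}(\ii u)|\le C|q(u)|^{-1/2}\qquad\text{whenever }|q(u)|\ge1\text{ and }|\ip{z}{q(u)}|\ge c_0|q(u)|.
\]
\end{lem}

\begin{proof}
Fix $0<r<\min(c_0/2,|z|/3)$ and choose $\chi$ with support in the ball $B(z,r)$. Let $\eta$ be continuous, with $0\le\eta\le1$, with $\eta=1$ on $B(z,2r)$ and with $\eta=0$ outside $B(z,3r)$.

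\emph{Step 1.} We claim that
\begin{equation}\label{eq:apriori}
\Big|\int\eta\,\cA f\,\dd\Lambda\Big|\le C\|f\|_\infty,\qquad f\in C_c^\infty(B(z,r)).
\end{equation}
Multiplying \eqref{eq:inv} by $\varepsilon$ shows that $\pi^{*\varepsilon}$ is invariant for the process with generator $\varepsilon\cA_0+\cA$. Hence, as $\varepsilon\downarrow0$,
\[
\frac1\varepsilon\int\cA f\,\dd\pi^{*\varepsilon}=-\int\cA_0f\,\dd\pi^{*\varepsilon}\longrightarrow-\cA_0f(0)=-\int f\,\dd\mu_0.
\]
The limit is bounded by $C\|f\|_\infty$. For $x\in D\setminus B(z,2r)$ we have
\[
\cA f(x)=\sum_{i\in I}x_i\int_{|\xi|\ge r}f(x+\xi)\,\mu_i(\dd\xi).
\]
Since $\xi_I\ge0$, this vanishes unless $|x_I|\le|z|+r$. So $(1-\eta)|\cA f|\le C\|f\|_\infty(1-e^{-\ip{\one_I}{x}})$ on $D$, and
\[
\frac1\varepsilon\int(1-\eta)|\cA f|\,\dd\pi^{*\varepsilon}\le C\|f\|_\infty\frac{1-e^{\varepsilon\Phi(-\one_I)}}{\varepsilon}\le C\|f\|_\infty.
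\]
Finally, $\varepsilon^{-1}\int h\,\dd\pi^{*\varepsilon}\to\int h\,\dd\Lambda$ for every bounded continuous $h$ vanishing near $0$ \cite[Corollary 8.9]{Sato}. Taking $h=\eta\cA f$ proves \eqref{eq:apriori}.

\emph{Step 2.} Let $u$ be as in the statement and write $q=q(u)$. On $B(z,r)$ we have $|\ip{x}{q}|\ge c_0|q|/2$. So $g(x):=\chi(x)/\ip{x}{q}$ satisfies $\|g\|_{C^2}\le C/|q|$. For $f(x):=g(x)e^{\ii\ip{u}{x}}$ the product rule gives
\[
\cA f(x)=e^{\ii\ip{u}{x}}\Big(\ip{x}{R(\ii u)}g(x)+\cA g(x)+\sum_{i\in I}x_i\Gamma_i(x)\Big),
\]
where
\[
\Gamma_i(x)=2\ii\ip{u}{S_i\nabla g(x)}+\int\big(g(x+\xi)-g(x)\big)\big(e^{\ii\ip{u}{\xi}}-1\big)\mu_i(\dd\xi).
\]
We have $-\Re R_i(\ii u)=\ip{u}{S_iu}+\frac12\int|e^{\ii\ip{u}{\xi}}-1|^2\mu_i(\dd\xi)$. The Cauchy--Schwarz inequality therefore yields $|\Gamma_i|\le C\|g\|_{C^1}(-\Re R_i(\ii u))^{1/2}$.

Let $x\in\supp\Lambda\cap\supp\eta$, a bounded subset of $D\cap\cL$. Then $\ip{x}{R(\ii u)}g(x)=\chi(x)$, $|\cA g(x)|\le C/|q|$, and
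\[
\sum_{i\in I}x_i\big(-\Re R_i(\ii u)\big)^{1/2}\le C\big(-\Re\ip{x}{R(\ii u)}\big)^{1/2}\le C|q|^{1/2}.
\]
Thus $|\cA f(x)-e^{\ii\ip{u}{x}}\chi(x)|\le C|q|^{-1/2}$ on this set. Since $\|f\|_\infty\le C/|q|$, the lemma follows from \eqref{eq:apriori}.
\end{proof}

\begin{prop}\label{prop:minor}
For every weakly ergodic $Z$ there are $T>0$, $\varepsilon>0$ and a probability measure $\nu$, smooth along $\cL$, such that $P_T(0,\cdot)\ge\varepsilon\nu$.
\end{prop}

\begin{proof}
\emph{Step 1.} By \eqref{eq:span}, there are $z_1,\dots,z_k\in\supp\Lambda\setminus\{0\}$, with $k\ge0$, that span $\cL$ together with $\cW$. By equivalence of norms there is $c_0>0$ such that
\[
\max\big(|\Pi_\cW q|,|\ip{z_1}{q}|,\dots,|\ip{z_k}{q}|\big)\ge c_0|q|,\qquad q\in\cL+\ii\cL.
\]
Let $\chi_j$ be given by Lemma \ref{lem:fourier} for $z_j$ and $c_0$. Consider the finite measure
\[
\sigma:=N(0,\Sigma)*(\chi_1\Lambda)*\dots*(\chi_k\Lambda)
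\]
on $\cL$, and let $u\in\cL$ with $|q(u)|\ge1$. If $|\Pi_\cW q(u)|\ge c_0|q(u)|$, then by Lemma \ref{lem:q} the Gaussian factor of $\widehat\sigma(\ii u)$ is at most $e^{-c|q(u)|^2}$. Otherwise Lemma \ref{lem:fourier} applies to one of the other factors. In both cases $|\widehat\sigma(\ii u)|\le C|q(u)|^{-1/2}$. By Lemma \ref{lem:q},
\[
|\widehat\sigma(\ii u)|\le C(1+|u|)^{-1/4},\qquad u\in\cL.
\]
So for $l=4d+1$ the measure $\sigma^{*l}$ is absolutely continuous on $\cL$.

\emph{Step 2.} Let $\Sigma_t$ and $\Lambda_t$ be the Gaussian covariance and the L\'evy measure of $P_t(0,\cdot)$. By \eqref{eq:conv}, $\pi=P_t(0,\cdot)*\pi Q_t$ and $\pi Q_t$ is infinitely divisible. Hence $\Sigma_t\le\Sigma$, $\Lambda_t\le\Lambda$, and
\[
\tfrac12\ip{u}{(\Sigma-\Sigma_t)u}+\int(1-\cos\ip{u}{x})(\Lambda-\Lambda_t)(\dd x)=-\Re\Phi(\psi(t,\ii u))\le\omega(t)
\]
for $|u|\le1$. By \eqref{eq:cos} we can choose $T$ such that $\Sigma_T$ has range $\cW$ and $\int\chi_j\,\dd\Lambda_T>0$ for all $j$. Then
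\[
\tau:=N(0,\Sigma_T/2)*\big((\chi_1\Lambda_T)*\dots*(\chi_k\Lambda_T)\big)^{*l}
\]
is non-zero and $\tau\ll\sigma^{*l}$. So $\tau$ has a density $h$ on $\cL$.

\emph{Step 3.} Let $\Lambda'$ be the restriction of $\Lambda_T$ to $\bigcup_j\supp\chi_j$, a finite measure. For some probability measure $\rho$,
\[
P_T(0,\cdot)=\rho*N(0,\Sigma_T)*e^{-\|\Lambda'\|}\sum_{j\ge0}\frac{(\Lambda')^{*j}}{j!}\ \ge\ c\,\rho*\tau*\tau,
\]
where we kept only the term $j=2kl$. The density of $\tau*\tau$ dominates $(h\wedge1)*(h\wedge1)$, which is continuous and not identically zero. It therefore dominates a positive multiple of a $C_c^\infty$ probability density on $\cL$.
\end{proof}

\section{Exponential ergodicity}

We first show how a smooth component turns weak estimates into estimates in total variation.

\begin{lem}\label{lem:rec}
{\rm(i)} Let $\nu$ be smooth along $\cV$. There is $C$ such that, for every translate $A$ of $\cV$ and all probability measures $\rho_1,\rho_2$ on $\R^d$,
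\[
\|\nu*\rho_1-\nu*\rho_2\|\le C\sum_{j=1}^2\Big(\rho_j(\R^d\setminus A)+\sup_{u\in\R^d,\,|u|\le1}|1-\widehat{\rho_j}(\ii u)|\Big).
\]
{\rm(ii)} Let $\pi$ be invariant. For every finite measure $\nu$, $x\in D$ and $t\ge T>0$,
\begin{equation}\label{eq:rec}
\|P_t(x,\cdot)-\pi\|\le\|P_T(0,\cdot)-\nu\|\,\|P_{t-T}(x,\cdot)-\pi\|+\|\nu*(\delta_x-\pi)Q_t\|.
\end{equation}
\end{lem}

\begin{proof}
(i) Let $f$ be Borel with $|f|\le1$, and put $F(z)=\int f(y+\Pi_Az)\,\nu(\dd y)$. Then $\|F\|_{C^2}\le C$, and $\int f\,\dd(\nu*\rho_j)$ differs from $\int F\,\dd\rho_j$ by at most $2\rho_j(\R^d\setminus A)$. By Taylor's formula,
\[
\Big|F(z)-F(0)-\sum_k\partial_kF(0)\sin z_k\Big|\le C(1\wedge|z|^2).
\]
With \eqref{eq:cos} this gives $|\int F\,\dd\rho_j-F(0)|\le C\sup_{|u|\le1}|1-\widehat{\rho_j}(\ii u)|$.

(ii) Put $\zeta=(P_{t-T}(x,\cdot)-\pi)Q_T$. By \eqref{eq:conv},
\[
P_t(x,\cdot)-\pi=(P_T(0,\cdot)-\nu)*\zeta+\nu*\zeta,\qquad\zeta=\delta_0P_{t-T}Q_T*(\delta_x-\pi)Q_t.
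\]
Estimate the first summand by the definition of $\zeta$, and the second by the last formula.
\end{proof}

Since $|1-e^z|\le|z|$ for $\Re z\le0$, part (i) shows the following. If $Z$ is weakly ergodic, $\nu$ is smooth along $\cV$ and $A$ is a translate of $\cV$, then
\begin{equation}\label{eq:smooth}
\|\nu*(\delta_x-\pi)Q_t\|\le C\big((1+|x|)\omega(t)+Q_t(x,D\setminus A)+\pi Q_t(D\setminus A)\big).
\end{equation}

\begin{thm}\label{thm:erg}
If $Z$ is weakly ergodic, then $\|P_t(x,\cdot)-\pi\|\to0$ for every $x\in D$ in the affine hull of $\supp\pi$. Moreover, $Z$ is ergodic if and only if it is weakly ergodic and satisfies {\rm(C3)} and {\rm(C4)}.
\end{thm}

\begin{proof}
Let $Z$ be weakly ergodic, and take $T,\varepsilon,\nu$ from Proposition \ref{prop:minor}. We use \eqref{eq:rec} with $\varepsilon\nu$ in place of $\nu$, together with \eqref{eq:smooth}. If $x\in D\cap\cH$, we take $A=e^{t\beta^\top}x+\cL$, which carries both $Q_t(x,\cdot)$ and $\pi Q_t$ by Lemma \ref{lem:hull}, and we put $t_0=0$. If (C3) and (C4) hold and $x\in D$ is arbitrary, we take $A=\cE$ and use Lemma \ref{lem:ext}. In both cases, for $t\ge T\vee t_0$,
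\begin{equation}\label{eq:contr}
\|P_t(x,\cdot)-\pi\|\le(1-\varepsilon)\|P_{t-T}(x,\cdot)-\pi\|+C(1+|x|)\big(\omega(t)+\omega(t-t_0)\big).
\end{equation}
Taking upper limits gives $\|P_t(x,\cdot)-\pi\|\to0$.

Conversely, let $Z$ be ergodic. Then $P_t(x,\cH)\to1$ for every $x$. By Lemma \ref{lem:hull}, $D\cap\cE\subset\cH$, which is (C3). Also $Q_t(x,\cE)=P_t(x,\cE)\to1$, so (C4) follows from Lemma \ref{lem:ext}.
\end{proof}

We can now prove our main result.

\begin{thm}\label{thm:main}
A conservative affine process on $\Rp^m\times\R^n$ is exponentially ergodic if and only if it satisfies {\rm(C1)--(C4)}. In that case there are $C,\delta>0$ such that
\begin{equation}\label{eq:main}
\|P_t(x,\cdot)-\pi\|\le C(1+|x|)e^{-\delta t},\qquad t\ge0,\ x\in D.
\end{equation}
\end{thm}

\begin{proof}
Assume (C1)--(C4). By Proposition \ref{prop:omega}, $Z$ is weakly ergodic and $\omega(t)\le Ce^{-\delta t}$. Decrease $\delta$ so that $(1-\varepsilon)e^{\delta T}<1$. Iterating \eqref{eq:contr} then gives \eqref{eq:main}.

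Conversely, let $Z$ be ergodic. Then (C3) and (C4) hold by Theorem \ref{thm:erg}. Put
\[
\Delta_0(t):=\max\big\{\|P_t(x,\cdot)-\pi\|:x\in\{0,e_1,\dots,e_d\}\big\}.
\]
On $\{u\in\cU:|u|\le1\}$ the function $|\widehat\pi|$ is bounded away from zero. So \eqref{eq:inv} gives, for these $x$ and $u$,
\[
\big|\exp\big(\ip{x}{\psi(t,u)}-\Phi(\psi(t,u))\big)-1\big|\le C\Delta_0(t).
\]
The exponent tends to zero uniformly. Hence
\begin{equation}\label{eq:lower}
\omega(t)\le C\Delta_0(t)\qquad\text{for all large }t.
\end{equation}
If $Z$ is exponentially ergodic, Proposition \ref{prop:omega} now yields (C1) and (C2).
\end{proof}

\begin{rem}
For a one-dimensional CBI process with non-zero immigration, (C4) is void and (C3) says only that the process is not deterministic. For an OU process, (C3) is the Kalman condition for the drift matrix and the span of the noise, and the L\'evy measure may be a single atom. The model \eqref{eq:SDE}, with $a\ge0$ and $b,\theta\in\R$, is exponentially ergodic exactly when $a,b,\theta>0$.
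\end{rem}

\section{The optimal rate}

For a non-negative function $f$ let $\rate(f):=\liminf_{t\to\infty}-t^{-1}\log f(t)$. For an ergodic $Z$ put
\[
\Delta(t):=\sup_{x\in D}\frac{\|P_t(x,\cdot)-\pi\|}{1+|x|}.
\]
Let $s(t)$ be the mass of the part of $P_t(0,\cdot)$ that is singular with respect to $\pi+\mathrm{Leb}$, where $\mathrm{Leb}$ is Lebesgue measure on $\R^d$. Both $\omega$ and $s$ limit the speed of convergence, and we show that nothing else does.

\begin{thm}\label{thm:rate}
For every ergodic $Z$,
\[
\rate(\Delta)=\rate(\Delta_0)=\min\big(\rate(\omega),\rate(s)\big).
\]
If {\rm(C1)--(C4)} hold with $p=1$, then $\rate(\omega)=\gamma$. If in addition $s(T)=0$ for some $T>0$, for instance if $P_T(0,\cdot)$ has a density, then $\rate(\Delta)=\gamma$.
\end{thm}

\begin{proof}
We have $s\le\Delta_0\le2\Delta$. In view of \eqref{eq:lower} and Proposition \ref{prop:omega}, all the claims follow once we show that
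\begin{equation}\label{eq:goal}
\rate(\Delta)\ge\min\big(\rate(\omega),-T^{-1}\log s(T)\big)\qquad\text{for every }T>0.
\end{equation}
Fix a probability measure $g$ on $D$ with a density in $C_c^\infty(\R^d)$. We use $g_r:=gQ_r$ as a mollifier. Note that $g_r\to\delta_0$ weakly as $r\to\infty$.

\emph{Step 1.} We claim that $\|\rho*g_r-\rho\|\to0$ for every finite measure $\rho\ll\pi+\mathrm{Leb}$. For $\rho\ll\mathrm{Leb}$ this is the continuity of translations in $L^1$. For $\rho=\pi$, \eqref{eq:conv} and ergodicity give
\[
\|\pi*g_r-\pi\|\le\|\pi-P_r(0,\cdot)\|+\|gP_r-\pi\|\to0.
\]
If $h$ is bounded and Lipschitz, then
\[
\|(h\pi)*g_r-h\cdot(\pi*g_r)\|\le C\int(1\wedge|z|)\,g_r(\dd z)\to0,
\]
so the claim holds for $h\pi$. Such $h$ are dense in $L^1(\pi)$, and the claim follows.

\emph{Step 2.} Fix $T,\varepsilon>0$, and let $\rho$ be the part of $P_T(0,\cdot)$ that is absolutely continuous with respect to $\pi+\mathrm{Leb}$. By Step 1 there is $r$ such that $\nu:=\rho*g_r$ satisfies $\|P_T(0,\cdot)-\nu\|\le s(T)+\varepsilon$. For $t\ge r$, by \eqref{eq:conv} and by \eqref{eq:smooth} with $A=\R^d$,
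\[
\|\nu*(\delta_x-\pi)Q_t\|\le\big\|\big(g*(\delta_x-\pi)Q_{t-r}\big)Q_r\big\|\le C(1+|x|)\,\omega(t-r).
\]
So \eqref{eq:rec} gives $\Delta(t)\le(s(T)+\varepsilon)\Delta(t-T)+C\omega(t-r)$ for $t\ge T\vee r$. By iteration, $e^{\delta t}\Delta(t)$ is bounded whenever $\delta<\rate(\omega)$ and $(s(T)+\varepsilon)e^{\delta T}<1$. Letting $\varepsilon\downarrow0$ proves \eqref{eq:goal}.
\end{proof}

\begin{rem}
The processes of \cite{FJ,FJKR} have transition densities. In the subcritical case their optimal exponent is therefore $\gamma$, provided $\int_{|\xi|>1}|\xi|\,\mu_0(\dd\xi)<\infty$. In general $\rate(s)$ cannot be dropped. For $\dd Z_t=-\theta Z_t\,\dd t+\dd N_t$, with $N$ a Poisson process of intensity $\lambda$, we have $s(t)=e^{-\lambda t}$, and the optimal exponent is $\min(\theta,\lambda)$. We do not have a general expression for $\rate(s)$ in terms of the parameters.
\end{rem}

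For the two-factor model the exponent $\gamma=\min(b,\theta)$ is attained. The proof combines the coupling of Li and Ma \cite{LM} with the conditional normality of $X$, which was also used in \cite{BDLP,JKR}.

\begin{thm}\label{thm:two}
Consider \eqref{eq:SDE} with $\alpha\in(1,2)$, $a,b,\theta>0$ and $\kappa\in\R$, and let $\gamma=\min(b,\theta)$. Then
\[
\|P_t((y,x),\cdot)-\pi\|\le C(1+y+|x|)e^{-\gamma t},\qquad t\ge0,\ (y,x)\in\Rp\times\R.
\]
If $y\ne a/b$ and $x\ne\kappa/\theta$, then $\liminf_{t\to\infty}e^{\gamma t}\|P_t((y,x),\cdot)-\pi\|>0$.
\end{thm}

\begin{proof}
After a shift of $X$ we may assume $\kappa=0$, and it suffices to treat $t\ge1$. The process $Y$ started at $y$ has the law of $Y^0+Y'$, where $Y^0$ starts at $0$, and $Y'$ is independent of $Y^0$, starts at $y$ and has $a=0$. By \cite[Proposition 3.1]{JKR},
\[
\E[e^{-\lambda Y'_t}]=e^{-yv_t(\lambda)},\qquad\E[e^{-\lambda Y^0_t}]=e^{-a\int_0^tv_r(\lambda)\dd r},
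\]
where $\partial_tv_t=-bv_t-v_t^\alpha/\alpha$ and
\[
v_t(\lambda)=\Big(\big(\tfrac1{\alpha b}+\lambda^{1-\alpha}\big)e^{b(\alpha-1)t}-\tfrac1{\alpha b}\Big)^{\frac1{1-\alpha}}.
\]
Put $V=\int_0^te^{-2\theta(t-r)}Y^0_r\,\dd r$, and define $V'$ in the same way from $Y'$. Given the paths of $Y^0$ and $Y'$, the variable $X_t$ has law $N(e^{-\theta t}x,V+V')$. For the process started at $(0,0)$ the conditional law is $N(0,V)$.

\emph{Step 1: the upper bound.} Comparing normal densities, we have
\[
\|N(z,V+V')-N(0,V)\|\le|z|V^{-1/2}+V'/V.
\]
On $\{Y'_t=0\}$ the first coordinates of the two processes agree. Hence
\[
\|P_t((y,x),\cdot)-P_t((0,0),\cdot)\|\le2\,\mathbb P(Y'_t>0)+e^{-\theta t}|x|\,\E[V^{-1/2}]+\E[V']\,\E[V^{-1}].
\]
Here $\mathbb P(Y'_t>0)\le yv_t(\infty)\le Cye^{-bt}$ and
\[
\E[V']=y\int_0^te^{-2\theta(t-r)-br}\,\dd r\le\theta^{-1}ye^{-\gamma t}.
\]
Since $v_{1/2}$ is bounded,
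\[
\int_0^{1/2}v_r(\lambda)\,\dd r=\int_{v_{1/2}(\lambda)}^\lambda\frac{\dd z}{b+z^{\alpha-1}/\alpha}\ge c\lambda^{2-\alpha}-C.
\]
So $\E[1/Y^0_r]=\int_0^\infty\E[e^{-\lambda Y_r^0}]\,\dd\lambda\le C$ for $r\ge1/2$. Jensen's inequality gives $V^{-1}\le C\int_{t-1/2}^t\dd r/Y^0_r$, and thus $\E[V^{-1}]\le C$. Altogether,
\[
\|P_t((y,x),\cdot)-P_t((0,0),\cdot)\|\le C(y+|x|)e^{-\gamma t}.
\]
As $\E[Y_t^0]$ and $\E[V]$ are bounded in $t$, Fatou's lemma shows that $\pi$ has a first moment. Integrating the last display against $\pi$ gives $\|\pi-P_t((0,0),\cdot)\|\le Ce^{-\gamma t}$, and the upper bound follows.

\emph{Step 2: the lower bound.} We have $\E[\sin X_t]=\sin(e^{-\theta t}x)\,\E[e^{-(V+V')/2}]$. The last factor is bounded away from zero by Jensen's inequality, and the mean of $\sin x$ under $\pi$ is zero. So for $x\ne0$ the distance is at least $ce^{-\theta t}$ for large $t$.

Next, the ratio of $\E[e^{-Y_t}]$ to its limit is $\exp\big(a\int_t^\infty v_r(1)\,\dd r-yv_t(1)\big)$. Since $v_t(1)\sim ce^{-bt}$, the exponent is $(c(a/b-y)+o(1))e^{-bt}$. So for $y\ne a/b$ the distance is at least $ce^{-bt}$ for large $t$.
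\end{proof}

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\begin{proof}[Proof of Proposition \ref{prop:omega}]
\emph{Step 1: sufficiency.} Assume (C1) and (C2), with $p\le1$. Let $K$ be a class, and let $K'$ consist of $J$ and of the indices in $I\setminus K$ that receive an arrow from $K$. For $i\in K$ the function $R_i$ depends only on $u_{K\cup K'}$. For $u\in\cU$ with $u_{K'}$ in a bounded set, we claim that
\begin{align*}
\Re\big(\bar u_iR_i(u_ie_i)\big)&\le M_{ii}|u_i|^2,\\
|R_i(u_K)-R_i(u_ie_i)|&\le\sum_{k\in K\setminus\{i\}}M_{ik}|u_k|,\\
|R_i(u)-R_i(u_K)|&\le C(1+|u_K|)|u_{K'}|^p.
\end{align*}
The first bound holds because
\[
R_i(ze_i)=M_{ii}z+z\Big((S_i)_{ii}z+\int\!\!\int_0^{\xi_i}(e^{zr}-1)\,\dd r\,\mu_i(\dd\xi)\Big),
\]
and the bracket has non-positive real part when $\Re z\le0$. The second follows from $M_{ik}=\tilde\beta_{ik}+\int\xi_k\,\mu_i(\dd\xi)$, since $\exp$ is $1$-Lipschitz on the left half-plane. In the third, the diffusion and drift terms are immediate. The jump integrand is at most $2|u_{K'}|^p|\xi|^p$ in modulus for $|\xi|>1$. For $|\xi|\le1$ it equals
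\[
(e^{\ip{u_K}{\xi}}-1)(e^{\ip{u_{K'}}{\xi}}-1)+\big(e^{\ip{u_{K'}}{\xi}}-1-\ip{u_{K'}}{\xi}\big),
\]
whose modulus is at most $(|u_K|+|u_{K'}|)|u_{K'}||\xi|^2$.

Now let the initial value of $\psi$ range over a bounded subset of $\cU$. We have $|\psi_J|\le Ce^{-ct}$ for every $c<\gamma$. Order the classes so that arrows lead only to the same or to earlier classes, and suppose by induction that $|\psi_{K'}|\le Ce^{-ct}$ with $0<c<\gamma$. Let $\ell$ be a strictly positive left Perron--Frobenius eigenvector of $M_{KK}$. By the three bounds, $y:=\sum_{i\in K}\ell_i|\psi_i|$ satisfies
\[
y'\le-\gamma y+C(1+y)e^{-pct}\quad\text{a.e.}
\]
Gronwall's lemma gives $y\le Ce^{-pct}$. Thus $\psi$ decays exponentially, locally uniformly in $u$.

Since $|R_0(u)|\le C|u|^p$ on bounded sets, $\phi(t,\cdot)$ converges locally uniformly, and exponentially fast, to a continuous function. By L\'evy's continuity theorem $Z$ is weakly ergodic. By \eqref{eq:inv}, $\omega$ decays exponentially. If $p=1$, the exponent $c<\gamma$ is preserved at every stage.

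\emph{Step 2: necessity of} (C1). Let $Z$ be weakly ergodic with $\omega(t)\le Ce^{-\delta t}$. Then the eigenvalues of $\beta_{JJ}$ have real parts at most $-\delta$. For a class $K$ and $i,k\in K$ put $M^r_{ik}=\beta_{ik}+\int_{1<|\xi|\le r}\xi_k\,\mu_i(\dd\xi)$. For large $r$ this matrix is irreducible. Let $\lambda_r$ be its Perron--Frobenius eigenvalue and $\ell$ a strictly positive left eigenvector. For $v\in\Rp^I$ and $i\in K$,
\[
-\Psi_i(v)\ge-\Psi_i(v_K)\ge\sum_{k\in K}M^r_{ik}v_k-C_r|v_K|^2.
\]
Take $v(t)=-\psi(t,-e_k)$ with $k\in K$, and $y=\sum_{i\in K}\ell_iv_i$. Then $y'\ge(\lambda_r-C_ry)y$. As $y$ is integrable, $y(t)\ge c_re^{\lambda_rt}$, and so $\lambda_r\le-\delta$.

The matrices $M^r$ increase with $r$, and become non-negative after a fixed multiple of the identity is added. The spectral radius of a non-negative matrix is at least the geometric mean of its entries along any cycle. By irreducibility, the entries of $M^r$ therefore stay bounded as $r\to\infty$. Hence $M_{KK}$ is finite, with Perron--Frobenius eigenvalue at most $-\delta$. This proves (C1) and $\delta\le\gamma$.

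\emph{Step 3: necessity of} (C2). Let $i\in\bar I$. On bounded subsets of $\cU$ we have $R_i(u)+\int_{|\xi|>1}(1-e^{\ip{u}{\xi}})\mu_i(\dd\xi)=O(|u|)$. Integrating \eqref{eq:ric} over $[t,t+1]$, and using \eqref{eq:inv} if $i=0$, we get
\begin{equation}\label{eq:tail}
\Big|\int_t^{t+1}\!\!\int_{|\xi|>1}\big(1-e^{\ip{\psi(r,u)}{\xi}}\big)\mu_i(\dd\xi)\,\dd r\Big|\le Ce^{-\delta t},\qquad u\in\cU,\ |u|\le1.
\end{equation}
Take $u=-e_k$ with $k\in I$, and $v=-\psi(\cdot,u)$. Since $v$ is bounded, \eqref{eq:mono} and convexity give $v_k'\ge-cv_k$, so $v_k(r)\ge e^{-cr}$. Then \eqref{eq:tail} yields $\mu_i(\xi_k>e^{c(t+1)})\le Ce^{-\delta t}$. Hence $\int_{|\xi|>1}|\xi_I|^p\mu_i(\dd\xi)<\infty$ for some $p\in(0,1]$.

Consequently, replacing $\psi$ by $\psi_J$ in \eqref{eq:tail} costs at most $Ce^{-p\delta t}$. Take $u=\ii w$ with $w\in\R^J$, take real parts, and average over $|w|\le1$. By \eqref{eq:cos} in dimension $n$,
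\[
\int_t^{t+1}\!\!\int_{|\xi|>1}\big(1\wedge|e^{r\beta_{JJ}^\top}\xi_J|^2\big)\mu_i(\dd\xi)\,\dd r\le Ce^{-p\delta t}.
\]
Since $|e^{r\beta_{JJ}^\top}\xi_J|\ge e^{-cr}|\xi_J|$, we get $\mu_i(|\xi_J|>e^{c(t+1)})\le Ce^{-p\delta t}$. This proves (C2).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:growth}]
Since $\psi_J\to0$, the matrix $\beta_{JJ}$ is invertible. Hence
\begin{equation}\label{eq:uJ}
|u_J|\le C|\Im R(\ii u)|,
\end{equation}
and we may assume $m\ge1$.

\emph{Step 1.} There is no $v\in\Rp^I\setminus\{0\}$ with $\Psi_i(v)\le0$ for all $i\in I$. Suppose there were, and let $y(t)=-\psi(t,-v-\one_I)$, a bounded curve. As long as $y\ge v$, monotonicity and convexity give
\[
y_i'\ge-\Psi_i\big(v+(y_i-v_i)e_i\big)\ge-\Psi_i(v)-C(y_i-v_i)\ge-C(y_i-v_i).
\]
So no coordinate $y_i$ ever reaches $v_i$, which contradicts $y(t)\to0$. Taking $v=\lambda e_i$ and using \eqref{eq:mono}, we obtain $\Psi_i(\lambda e_i)>0$.

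\emph{Step 2.} There is $v\in\Rp^I$ with $v_i>0$ and $\Psi_i(v)>0$ for all $i\in I$. This is the standing hypothesis of \cite{ChM}. We derive it by a fixed point argument of a kind familiar for monotone systems, cf.\ \cite{DRW}.

Consider the simplex $\{v\in\Rp^I:\sum_iv_i=1\}$, and send $v$ to the point of the simplex nearest to $v-\Psi(v)$. By Brouwer's theorem this map has a fixed point $v$, which satisfies $\ip{\Psi(v)}{w-v}\ge0$ for all $w$ in the simplex. So $\Psi_i(v)\ge\ip{\Psi(v)}{v}$ for all $i$, with equality when $v_i>0$. If $\ip{\Psi(v)}{v}\le0$, then \eqref{eq:mono} would give $\Psi_i(v)\le0$ for all $i$, contrary to Step 1. Hence all $\Psi_i(v)$ are positive, and by \eqref{eq:mono} so are all $v_i$.

\emph{Step 3.} Given $u\in\R^d$, let $\lambda=\max_{k\in I}|u_k|/v_k$, attained at $i$. Both sides of \eqref{eq:growth} are even in $u$, so we may assume $u_i=\lambda v_i$. By \eqref{eq:uJ} it suffices to bound $\lambda$. If $(S_i)_{ii}>0$, this is done by
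\[
\sqrt{(S_i)_{ii}}\,u_i\le\sqrt{\ip{u}{S_iu}}+C|u_J|.
\]
Let $(S_i)_{ii}=0$ and write $\zeta=\ip{v}{\xi}\ge0$. Since $\sin\ip{u}{\xi}-\sin\ip{u_J}{\xi}\le(\lambda\zeta)\wedge2$, we have
\begin{align*}
&\Im R_i(\ii u)-\Im R_i(\ii u_J)\\
&\quad\le\lambda\Big(\beta_{ii}v_i+\sum_{k\in I\setminus\{i\}}\tilde\beta_{ik}v_k+\int\big((\zeta\wedge\tfrac2\lambda)-v_i\xi_i\one_{\{|\xi|\le1\}}\big)\mu_i(\dd\xi)\Big)\\
&\quad=\lambda\Big(-\Psi_i(v)+\int\big((\zeta\wedge\tfrac2\lambda)-1+e^{-\zeta}\big)\mu_i(\dd\xi)\Big).
\end{align*}
For $\lambda\ge4$ the last integrand is at most $\zeta^2\one_{\{\zeta\le4/\lambda\}}$, whose integral tends to zero as $\lambda\to\infty$. So for $\lambda$ above a fixed threshold,
\[
\tfrac12\lambda\Psi_i(v)\le|\Im R_i(\ii u)|+|R_i(\ii u_J)|\le|\Im R(\ii u)|+C(1+|u_J|^2).
\]
Together with \eqref{eq:uJ}, this proves \eqref{eq:growth}.
\end{proof}

\end{document}
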